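\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\z}{\zeta}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\one}{\mathbf{1}}
\newcommand{\leg}[2]{\genfrac(){}{}{#1}{#2}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{The index of Washington's cyclotomic units in an abelian field}
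\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an abelian number field $K$ of conductor $n$, let $W_K$ be the group of cyclotomic units of $\Q(\z_n)$ which lie in $K$. We prove a class number formula for the index of $W_K$ in the unit group of $K$, with no assumption on $K$. The proof constructs all integral linear forms on the cyclotomic units of $\Q(\z_n)$ from a matrix of Frobenius elements over the group ring. This also gives a necessary and sufficient condition for a unit of $K$ to be cyclotomic. As an application, we find the least cyclotomic power of the fundamental unit of every real quadratic field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
For an integer $n\geq 3$ with $n\not\equiv 2 \pmod 4$, let $\z_n=e^{2\pi i/n}$ and let $C_n$ be the group of \textit{cyclotomic units} of $\Q(\z_n)$. It consists of the units in the group generated by $\pm\z_n$ and the numbers $1-\z_n^a$ with $0<a<n$. Extending a theorem of Kummer, Sinnott computed its index \cite{Si78}.

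\begin{thm}[Sinnott]\label{thm: sinnott}
Let $r$ be the number of prime divisors of $n$ and $h_n^+$ the class number of $\Q(\z_n+\z_n^{-1})$. The index of $C_n$ in $\Z[\z_n]^\times$ is $2^b h_n^+$, where $b=0$ if $r=1$ and $b=2^{r-2}+1-r$ otherwise.
\end{thm}

Now let $K\neq \Q$ be an abelian field of conductor $n$ with unit group $E_K$. There are two standard analogues of $C_n$ in $K$. \textit{Sinnott's group} $C_K$ consists of the units in the Galois module generated by the roots of unity of $K$ and the norms of $1-\z_m$ from $\Q(\z_m)$ to $K\cap \Q(\z_m)$, for $m>1$. \textit{Washington's group} \cite[\S 8.1]{Wa97} is
\[
W_K:=C_n\cap K.
\]
They satisfy
\[
C_K\subseteq W_K\subseteq E_K.
\]
Sinnott \cite[Th. 4.1]{Si80} expressed $[E_K:C_K]$ in terms of the class number and the index of an explicit lattice in a group ring. The group $W_K$ comes with no generators, and the following has remained open (see \cite{Ku04} and \cite[\S 1]{So24}).

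\begin{prob}\label{prob}
For an arbitrary abelian field $K$, determine $W_K$ and find a class number formula for $[E_K:W_K]$.
\end{prob}

The answers of which we are aware concern the following fields.
\begin{enumerate}
\item Cyclotomic fields and their maximal real subfields \cite{Si78, GoK89, Ku92}.
\item Certain composita of quadratic fields \cite{Bu05}.
\item Cyclic fields which are totally ramified at every ramified prime and whose narrow genus field is real \cite{We14}.
\item Fields equal to their narrow genus field, after inverting $2$ \cite{So24}. Integral results for some of these fields are listed there.
\end{enumerate}

Let $K^+$ be the maximal real subfield of $K$, let $h^+$ be its class number and let $G=\Gal(K^+/\Q)$. Let $Q\in\{1,2\}$ be Hasse's unit index of $K$, so $Q=1$ if $K$ is real. In Definition \ref{def: D} we write down generators of a lattice $D_K$ in the degree zero part of $\Q[G]$. We compare it with the projection $R_0$ of $\Z[G]$ to that space.

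\begin{thm}\label{thm: main}
Let $K\neq\Q$ be an abelian field in which exactly $r$ primes ramify. Then
\[
[E_K:W_K]=\frac{2^{\delta}\,Q\,h^+}{(R_0:D_K)}
\]
for an integer $\delta$ with $0\leq\delta\leq r$. If $[K^+:\Q]$ is odd, then $\delta=0$. If $K$ is real, then $2^\delta$ is the degree over $K$ of the field generated by the numbers $\eta_i$ of Theorem \ref{thm: criterion}.
\end{thm}

We do not have a closed expression for $\delta$ in general. The description of $W_K$ itself, in Theorem \ref{thm: criterion}, is exact at every prime including $2$.

The approach of \cite{We14, So24} for genus fields is to exhibit units of $K$ which span a direct factor of $C_n$. This needs suitable candidates, and generators of a Galois module do not in general yield generators of its invariants. We work with the dual lattice instead. Duality replaces invariants by a quotient, so generators of $\operatorname{Hom}(C_n,\Z)$ descend to all subfields at once. The main task is to find such generators. They are of three kinds, which account respectively for the norm relations, for the condition of being a unit, and for complex conjugation.

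\begin{notation}
\begin{itemize}
\item Let $S$ be the set of prime divisors of $n$, ordered by size, and let $r=|S|$. The letters $p,q,t$ denote elements of $S$. For $T\subseteq S$, let $T^c=S\sm T$.
\item Let $\G=\Gal(\Q(\z_n)/\Q)=\prod_p\G_p$, where $\G_p$ is the inertia group of $p$. For $\g=\prod_p\g_p\in\G$, let $T(\g)=\{p:\g_p\neq 1\}$. Complex conjugation is $j=\prod_p j_p$, and every $j_p$ has order $2$.
\item For a finite group $X$, let $s(X)\in\Z[X]$ be the sum of its elements and $I(X)$ the augmentation ideal of $\Z[X]$. Let $s_p=s(\G_p)$ and $e_p=s_p/|\G_p|$.
\item Let $F_p\in\prod_{q\neq p}\G_q$ be the Frobenius element of $p$. Write $F_p^{-1}=\prod_q\phi_{p,q}$ with $\phi_{p,q}\in\G_q$, so that $\phi_{p,p}=1$.
\item In a real group ring, $\langle x,y\rangle$ is the coefficient of $1$ in $xy$. The dual of a lattice $A$ for this pairing, taken in the span of $A$, is $A^\#$. For lattices with the same span, $(A:B)$ is the covolume of $B$ divided by that of $A$.
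\item Let $\pi:\R[\G]\to\R[G]$ be the restriction map, and let $V\subset\R[G]$ be the space of elements of degree zero. Thus $R_0=(1-s(G)/|G|)\Z[G]=I(G)^\#$.
\item Let $\omega\in\R[\G]$ be the element with $\chi(\omega)=L'(0,\overline\chi)$ for even characters $\chi\neq 1$, and $\chi(\omega)=0$ for all other $\chi$. The $L$-functions are primitive. Since $L'(0,\overline\chi)\neq0$, multiplication by $\pi(\omega)$ is invertible on $V$.
\end{itemize}
\end{notation}

\begin{defn}
Put
\[
b_{p,q}:=(1-\phi_{p,q})\prod_{t<q}\phi_{p,t},\qquad b_p:=\sum_q b_{p,q}=1-F_p^{-1},\qquad y_p:=1-F_p^{-1}(1-e_p).
\]
Let $M$ be the $r\times r$ matrix over $\Q[\G]$ with $M_{p,p}=y_p$ and $M_{p,q}=-b_{p,q}$ for $p\neq q$. For $T,T'\subseteq S$ of the same size, let $M(T,T')$ be the cofactor obtained by deleting the rows in $T$ and the columns in $T'$, with the sign it has in Laplace's expansion. An empty determinant is $1$.
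\end{defn}

\begin{defn}\label{def: D}
For $T\subseteq S$, let
\[
y_T:=\prod_{p\in T}y_p \quad\text{and}\quad c_T:=\prod_{p\in T}(1-j_p)\prod_{p\notin T}j_p^{\,\#\{t\in T\,:\,t>p\}}.
\]
For $\g\in\G$, $p\in S$ and $T\subseteq S$, let
\[
\alpha_\g:=y_{T(\g)^c}\prod_{q\in T(\g)}(\g_q-1),\qquad
\beta_p:=(1-e_p)M(\{p\},\{p\}),\qquad
\lambda_T:=\sum_{|T'|=|T|}c_{T'}M(T,T').
\]
Let $\mathcal E$ be the set of nonempty subsets of $S$ of even size. We define $D_K\subset V$ to be the $\Z$-span of
\[
\pi(\alpha_\g)\quad(\g\neq 1),\qquad \pi(\beta_p)\quad(p\in S),\qquad \tfrac12\pi(\lambda_T)\quad(T\in\mathcal E).
\]
\end{defn}

Only the images in $G$ of $\G_p$, $j_p$ and $\phi_{p,q}$ enter $D_K$, so no computation in $\Q(\z_n)$ is needed to find it. For a unit $w$ of $\Q(\z_n)$ with $|w|^2\in K^+$, the number $|w^\g|$ depends only on $\pi(\g)$. We define $\cL(w)\in V$ by
\[
\pi(\omega)\,\cL(w)=-\sum_{\sigma\in G}\log|w^\sigma|\,\sigma^{-1}.
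\]

\begin{thm}\label{thm: criterion}
The group $D_K$ is a lattice of full rank in $V$, and the following hold.
\begin{enumerate}
\item A unit $u\in E_K$ lies in $W_K$ if and only if $\langle\cL(u),\xi\rangle\in\Z$ for all $\xi\in D_K$.
\item Let $(v_i)$ be a basis of $D_K^\#$ and let $\eta_i=\exp(-\langle v_i,\pi(\omega)\rangle)$. The $\eta_i$ are multiplicatively independent units with $\eta_i^2\in K^+$. If $K$ is real, then $W_K$ consists of the numbers $\pm\prod\eta_i^{a_i}$ with $a_i\in\Z$ which lie in $K$. If $[K:\Q]$ is odd, then $(\eta_i)$ is a basis of $W_K/\{\pm1\}$.
\end{enumerate}
\end{thm}

We evaluate these results for two families. Following R\'edei and Reichardt \cite{RR34}, a factorization $d=d_1d_2$ of a fundamental discriminant into fundamental discriminants $d_1,d_2\neq1$ is \textit{of the second kind} if $\leg{d_1}{p}=1$ for all $p\mid d_2$ and $\leg{d_2}{p}=1$ for all $p\mid d_1$.

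\begin{thm}\label{thm: quadratic}
Let $K$ be a real quadratic field with discriminant $d$, class number $h$ and fundamental unit $\varepsilon$. Let $r$ be the number of prime divisors of $d$. Put $\nu=r$ if $d$ has a factorization $d_1d_2$ of the second kind in which $d_1$ is a sum of two squares, and $\nu=r-1$ otherwise. Then $\varepsilon^m$ is a cyclotomic unit of $\Q(\z_d)$ if and only if $h\mid 2^\nu m$. In other words,
\[
[E_K:W_K]=\frac{h}{\gcd(h,2^\nu)}.
\]
\end{thm}

\begin{thm}\label{thm: cyclic}
Let $K$ be a cyclic field of odd prime power degree with class number $h$. For $p\in S$, let $t_p$ be the ramification index of $p$ in $K$ and $g_p$ the number of primes of $K$ above $p$. With the convention $\max\emptyset=1$, put
\[
\Phi=\prod_p t_p^{\,g_p}\Big/\prod_{i\geq1}\max\{t_p:g_p\geq i\}.
\]
Then $[E_K:W_K]=h/(c\,\Phi)$, where $c$ is the divisor of $[K:\Q]$ given by \eqref{eq: c}.
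\end{thm}

Several ingredients have precedents. We start from Sinnott's module \cite{Si78} and its usual triangular basis (cf. \cite{Kub79}). Linear forms on this module were studied by Greither and Ku\v cera \cite{GK14}, who used them to extract roots of circular units; see also \cite{GK21}. The number $\Phi$ and its relation with $h$ appear in their paper \cite{GK15}. For fields of prime degree, they related valuations of such roots to tree sums, which are cofactors of matrices with zero row sums \cite{GK02}. The cohomology of complex conjugation on Sinnott's module was computed in \cite{Si78}, and representatives were constructed by Das and Anderson \cite{Da00, An02}. The elements $\lambda_T$ are closed formulas for such representatives in the dual module.

Section \ref{sec2} establishes the properties of $\alpha_\g$, $\beta_p$ and $\lambda_T$. Section \ref{sec3} shows that they give all linear forms on $C_n$, and descends to $K$. Theorems \ref{thm: main} and \ref{thm: criterion} are proved in Section \ref{sec4}, and Theorems \ref{thm: quadratic} and \ref{thm: cyclic} in Section \ref{sec5}.

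\section{Construction of linear forms}\label{sec2}
Sinnott's module is $U:=\sum_{T\subseteq S}\Z[\G]\rho_T\subset\Q[\G]$, where
\[
\rho_T:=\prod_{p\in T}(1-F_p^{-1}e_p)\prod_{p\notin T}s_p .
\]
We begin by finding its dual. Let $I_T$ be the product over $p\in T$ of the ideals $I(\G_p)\Z[\G]$, and put
\[
Y_k:=\sum_{|T|\geq k}I_T\,y_{T^c},\qquad Y:=Y_0=\prod_p\bigl(y_p\Z[\G]+I(\G_p)\Z[\G]\bigr).
\]
For $z\in I(\G_p)\Z[\G]$ we have $e_pz=0$. Since $e_p$ is idempotent, we obtain
\begin{equation}\label{eq: local}
s_pz=0,\quad s_py_p=s_p,\quad (1-F_p^{-1}e_p)z=z,\quad (1-F_p^{-1}e_p)y_p=b_p,\quad zy_p=zb_p .
\end{equation}

\begin{lem}\label{lem: span}
The group $U$ is spanned by the elements $\g^{-1}\rho_{T(\g)}$ with $\g\in\G$. The group $Y_k$ is spanned by the elements $\alpha_\g$ with $|T(\g)|\geq k$.
\end{lem}
\begin{proof}
If $p\notin T$, then $\G_p$ fixes $\rho_T$. If $p\in T$, then $s_p\rho_T=b_p\rho_{T\sm\{p\}}$. Modulo the terms attached to proper subsets of $T$, the module $\Z[\G]\rho_T$ is therefore a quotient of $\bigotimes_{p\in T}\Z[\G_p]/\Z s_p$. This tensor product is spanned by the elements $\g$ with $T(\g)=T$. The first claim follows by induction on $|T|$.

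The elements $\alpha_\g$ with $T(\g)=T$ span the image of $\bigotimes_{p\in T}I(\G_p)$ under multiplication by $y_{T^c}$. This image is stable under $\G_p$ for $p\in T$. For $p\notin T$, the last identity in \eqref{eq: local} shows that $\G_p$ acts trivially on it modulo $Y_{|T|+1}$. The second claim follows by descending induction on $k$.
\end{proof}

\begin{prop}\label{prop: dual}
The elements $\alpha_\g$ with $\g\in\G$ form a basis of $Y$, and $U^\#=Y$.
\end{prop}
\begin{proof}
Let $\g,\g'\in\G$ and $T=T(\g)$. By \eqref{eq: local}, the product $\rho_T\alpha_{\g'}$ lies in $\Z[\G]$, and it is zero unless $T(\g')\subseteq T$. If $T(\g')=T$, it equals
\[
\prod_{p\in T}(\g'_p-1)\prod_{p\notin T}s_p .
\]
The coefficient of $\g$ in this element is $1$ if $\g=\g'$ and $0$ otherwise. Order $\G$ by the size of $T(\g)$. Then the matrix $\bigl(\langle\g^{-1}\rho_{T(\g)},\alpha_{\g'}\rangle\bigr)$ is integral and triangular with diagonal entries $1$. Hence the two families in Lemma \ref{lem: span} are bases of $\Q[\G]$ and span mutually dual lattices.
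\end{proof}

The units will correspond to the submodule
\[
U_0:=\Z\rho_\emptyset+\sum_p I(\G)\rho_{\{p\}}+\sum_{|T|\geq2}\Z[\G]\rho_T ,
\]
which is cut out in $U$ by the elements $\beta_p$.

\begin{lem}\label{lem: beta}
For any elements $\theta_T\in\Z[\G]$, we have
\[
\Bigl\langle\sum_T\theta_T\rho_T,\ \beta_p\Bigr\rangle\equiv-\frac{\deg\theta_{\{p\}}}{|\G_p|}\pmod{\Z}.
\]
\end{lem}
\begin{proof}
If $p\notin T$, then $\rho_T\beta_p=0$ because $s_p(1-e_p)=0$. Suppose that $p\in T$. The factor of $\rho_T$ at $p$ leaves $1-e_p$ unchanged. For each $q\neq p$, multiply the $q$-th column of the determinant $M(\{p\},\{p\})$ by the factor of $\rho_T$ at $q$. The off-diagonal entries of this column lie in $I(\G_q)\Z[\G]$, so \eqref{eq: local} applies. If $q\notin T$, the diagonal entry becomes $s_q$ and the others become $0$. If $q\in T$, the diagonal entry becomes $b_q$ and the others do not change. Thus
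\[
\rho_T\beta_p=(1-e_p)\Bigl(\prod_{q\notin T}s_q\Bigr)\det M',
\]
where $M'$ is the matrix indexed by $T\sm\{p\}$ with diagonal entries $b_q$ and off-diagonal entries $-b_{q,t}$. Its entries lie in $\Z[\G]$.

The sum of the $q$-th row of $M'$ is $\sum_{t\in T^c\cup\{p\}}b_{q,t}$, which is annihilated by $e_p\prod_{t\notin T}s_t$. If $T\neq\{p\}$, then $\det M'$ lies in the ideal generated by the row sums, and so $\rho_T\beta_p\in\Z[\G]$. If $T=\{p\}$, then $\det M'=1$ and $\rho_T\beta_p\equiv-s(\G)/|\G_p|$ modulo $\Z[\G]$.
\end{proof}

\begin{cor}\label{cor: U0}
We have $U_0^\#=Y+\sum_p\Z\beta_p$. Moreover, $I(\G)\beta_p\subseteq Y_1$ for every $p$.
\end{cor}
\begin{proof}
Since $s_p\rho_{\{p\}}=b_p\,s(\G)=0$, we have $|\G_p|\rho_{\{p\}}=(|\G_p|-s_p)\rho_{\{p\}}\in U_0$. So by Lemma \ref{lem: beta}, $U_0$ is the set of elements of $U$ which pair integrally with every $\beta_p$. Proposition \ref{prop: dual} now gives the first claim.

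The lemma also shows that $I(\G)\beta_p\subseteq U^\#=Y$. Since $\deg\alpha_1=1$ and $\deg\alpha_\g=0$ for $\g\neq1$, the elements of degree zero in $Y$ are exactly those of $Y_1$.
\end{proof}

To study $\lambda_T$, consider the exterior algebra over $\Q[\G]$ on generators $x_p$, $p\in S$. Let $\iota$ be the antiderivation with $\iota(x_p)=1$ for all $p$. Put
\[
m_p:=\sum_qM_{p,q}x_q\qquad\text{and}\qquad B_k:=\sum_{|T|=k}c_Tx_T .
\]
Here $x_T$, and likewise $m_T$, denotes the wedge product over $T$ in increasing order. By the definition of the cofactors,
\begin{equation}\label{eq: wedge}
B_{|T|}\wedge m_{T^c}=\lambda_T\;x_T\wedge x_{T^c}.
\end{equation}

\begin{lem}\label{lem: B}
For $k\geq1$, we have $\iota(B_k)=-\bigl((-1)^k+j\bigr)B_{k-1}$.
\end{lem}
\begin{proof}
This is an identity in commuting involutions $j_p$, and we prove it by induction on their number. For the empty set we have $j=1$, $B_0=1$ and $B_k=0$ for $k\geq1$, so both sides vanish.

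Let $p$ be the least element of $S$, and let $B'_k$ and $j'$ be attached to $S\sm\{p\}$, with $B'_{-1}=0$. Then
\[
B_k=j_p^kB'_k+(1-j_p)\,x_p\wedge B'_{k-1}.
\]
The induction hypothesis gives
\[
\iota(B_k)=\bigl(1-j_p-j_p^k((-1)^k+j')\bigr)B'_{k-1}+(1-j_p)\bigl((-1)^{k-1}+j'\bigr)\,x_p\wedge B'_{k-2}.
\]
The first coefficient is $1-j$ for odd $k$ and $-j_p-j'$ for even $k$. In both cases it equals $-((-1)^k+j)j_p^{k-1}$. Since $(1-j_p)j'=-(1-j_p)j$, the second coefficient equals $-((-1)^k+j)(1-j_p)$.
\end{proof}

\begin{lem}\label{lem: lambda}
Let $T\in\mathcal E$ and $k=|T|$. Then $j\lambda_T=\lambda_T$ and
\[
\lambda_T\in y_{T^c}\prod_{p\in T}(1-j_p)+Y_{k+1}.
\]
\end{lem}
\begin{proof}
Expand the left side of \eqref{eq: wedge}. In each nonzero term every $x_p$ occurs once. It carries either a factor in $I(\G_p)\Z[\G]$ or the factor $y_p$, and the latter is possible only for $p\notin T$. So each term lies in $I_{T'}y_{(T')^c}$ for some $T'\supseteq T$, and the only term with $T'=T$ is $c_Ty_{T^c}$. For $p\notin T$, the element $j_p$ acts trivially on this term modulo $Y_{k+1}$. This proves the second claim.

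Next, we have $\iota(m_q)=y_q-b_q=F_q^{-1}e_q$. Applying $\iota$ to \eqref{eq: wedge} and using Lemma \ref{lem: B}, we get
\[
\lambda_T\sum_{p}\pm x_{S\sm\{p\}}=-(1+j)B_{k-1}\wedge m_{T^c}+\sum_{q\notin T}\pm F_q^{-1}e_q\,B_k\wedge m_{T^c\sm\{q\}}.
\]
Apply an odd character $\chi$ of $\G$ to the coefficients. The first term on the right disappears, and so does the $q$-th summand unless $\chi$ is trivial on $\G_q$. If $\chi$ is trivial on $\G_q$, then $x_q$ occurs neither in $\chi(B_k)$ nor in $\chi(m_t)$ for $t\neq q$. The $q$-th summand is then a multiple of $x_{S\sm\{q\}}$.

Choose $p$ such that $\chi$ is nontrivial on $\G_p$. Comparing the coefficients of $x_{S\sm\{p\}}$ gives $\chi(\lambda_T)=0$. As this holds for all odd $\chi$, we have $j\lambda_T=\lambda_T$.
\end{proof}

\section{Criteria for cyclotomic units}\label{sec3}
Let $e:=(1+j)/2-s(\G)/|\G|$, the idempotent of the nontrivial even characters. For $w\in\Q(\z_n)^\times$, let
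\[
\Log(w):=-\frac12\sum_{\g\in\G}\log|w^\g|\,\g^{-1}.
\]
This map is $\G$-linear. It sends units into $e\R[\G]$, and the units in its kernel are the roots of unity. The next lemma is due to Sinnott \cite[\S 2]{Si78}; we include the argument in our normalization.

\begin{lem}\label{lem: log}
We have $\Log(C_n)=\omega U_0$.
\end{lem}
\begin{proof}
For $T\neq\emptyset$, let $n_T$ be the largest divisor of $n$ supported on $T$, and let $u_T=1-\z_{n_T}$. Suppose that $m\mid n$ has $T$ as its set of prime divisors. Every $(n_T/m)$-th root of $\z_m$ has order $n_T$, so $1-\z_m$ is a product of conjugates of $u_T$. The number $u_T$ is a unit if $|T|\geq2$, while $u_{\{p\}}$ generates the unique prime above $p$ in $\Q(\z_{n_{\{p\}}})$. Hence $C_n$ is generated by roots of unity, the conjugates of $u_T$ for $|T|\geq2$, and the numbers $u_{\{p\}}^\theta$ for $\theta\in I(\G)$.

Let $\chi\neq1$ be an even primitive character whose conductor divides $m$. Then we have the classical formula
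\[
-\frac12\sum_{a\in(\Z/m\Z)^\times}\overline\chi(a)\log|1-\z_m^a|=L'(0,\overline\chi)\prod_{p\mid m}(1-\overline\chi(p)).
\]
Since $\chi(F_p^{-1}e_p)=\overline\chi(p)$, it gives $\chi(\Log u_T)=\chi(\omega\rho_T)$ when the conductor of $\chi$ divides $n_T$. For the other even characters $\chi\neq1$ of $\G$, both sides vanish. Thus $e\Log(u_T)=\omega\rho_T$. Finally, $\omega\rho_\emptyset=0$.
\end{proof}

\begin{lem}\label{lem: even}
The subgroup of $Y_1$ fixed by $j$ is $(1+j)Y_1+\sum_{T\in\mathcal E}\Z\lambda_T$.
\end{lem}
\begin{proof}
By Proposition \ref{prop: dual} and the proof of Lemma \ref{lem: span}, we have
\[
Y_k/Y_{k+1}\simeq\bigoplus_{|T|=k}A_T,\qquad A_T:=\bigotimes_{p\in T}I(\G_p),
\]
where $j$ acts on $A_T$ by $\bigotimes j_p$. Let $a$ run over representatives of the nontrivial cosets of $\{1,j_p\}$ in $\G_p$. The elements $1-j_p$, $a-1$ and $j_p(a-1)$ form a basis of $I(\G_p)$. So $I(\G_p)$ is the direct sum of $\Z(1-j_p)$ and a free $\Z[j_p]$-module.

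It follows that $A_T$ is the direct sum of a free $\Z[j]$-module and $\Z\cdot\bigotimes(1-j_p)$, on which $j$ acts by $(-1)^{|T|}$. Therefore the fixed part of $A_T$ is generated by $(1+j)A_T$, together with $\bigotimes(1-j_p)$ when $|T|$ is even.

Now let $\xi\in Y_k$ be fixed by $j$, where $k\geq1$. By Lemma \ref{lem: lambda}, we can subtract from $\xi$ an element of $(1+j)Y_k+\sum_{T\in\mathcal E}\Z\lambda_T$ to obtain an element of $Y_{k+1}$, again fixed by $j$. We repeat this until we reach $Y_{r+1}=0$.
\end{proof}

By Lemma \ref{lem: log}, the lattice $eU_0\subset e\R[\G]$ is isomorphic to $C_n$ modulo torsion. So the following proposition describes $\operatorname{Hom}(C_n,\Z)$.

\begin{prop}\label{prop: forms}
The lattice $(eU_0)^\#$ is spanned by
\[
(1+j)\alpha_\g\quad(\g\neq1),\qquad(1+j)\beta_p\quad(p\in S),\qquad\lambda_T\quad(T\in\mathcal E).
\]
\end{prop}
\begin{proof}
We have $(eU_0)^\#=U_0^\#\cap e\R[\G]$. The listed elements lie in $U_0^\#$, have degree zero and are fixed by $j$, so they belong to this lattice.

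Conversely, let $\xi\in(eU_0)^\#$. By Corollary \ref{cor: U0}, we have $\xi\in Y+\sum_pa_p\beta_p$ for some integers $a_p$. Let $\theta$ be the sum of a set of representatives of $\G_p/\{1,j_p\}$. Then $(1+j)\theta\rho_{\{p\}}=s_p\rho_{\{p\}}=0$. Since $j\xi=\xi$, Lemma \ref{lem: beta} gives
\[
0=\langle\theta\rho_{\{p\}},\xi\rangle\equiv-a_p/2\pmod\Z .
\]
So every $a_p$ is even. As $(1-j)\beta_p\in Y$, the element $\xi-\sum_p(a_p/2)(1+j)\beta_p$ lies in $Y$. It has degree zero, so it lies in $Y_1$, and it is fixed by $j$. Now apply Lemma \ref{lem: even}.
\end{proof}

We turn to the subfield $K$. Let
\[
\widetilde W:=\{w\in C_n:|w|^2\in K^+\},
\]
which contains $W_K$ and the group $\mu$ of roots of unity of $\Q(\z_n)$.

\begin{prop}\label{prop: descent}
The group $D_K$ is a lattice of full rank in $V$, and $\cL$ induces an isomorphism $\widetilde W/\mu\simeq D_K^\#$.
\end{prop}
\begin{proof}
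Since $\pi(j)=1$, Proposition \ref{prop: forms} gives $\pi((eU_0)^\#)=2D_K$. As $\pi(e\R[\G])=V$ and $D_K\subset\Q[G]$, the first claim follows.

Let $\pi^*:\R[G]\to\R[\G]$ send each $\sigma\in G$ to the sum of its preimages. This map is injective and $\G$-linear, it sends $V$ into $e\R[\G]$, and $\langle\pi^*v,\xi\rangle=\langle v,\pi\xi\rangle$. For $v\in V$ we therefore have
\begin{equation}\label{eq: descent}
v\in D_K^\#\iff\tfrac12\pi^*v\in eU_0\iff\tfrac12\,\omega\,\pi^*v\in\Log(C_n),
\end{equation}
the second equivalence being Lemma \ref{lem: log}.

If $w$ is a unit with $|w|^2\in K^+$, then $\Log(w)=\frac12\omega\,\pi^*\cL(w)$. Hence the kernel of $\cL$ is $\mu$, and $\cL(\widetilde W)\subseteq D_K^\#$. Conversely, let $v\in D_K^\#$. By \eqref{eq: descent}, there is $w\in C_n$ with $\Log(w)=\frac12\omega\,\pi^*v$. This element is fixed by $\Gal(\Q(\z_n)/K^+)$. For $\g$ in that group we get $(|w|^2)^\g=|w^\g|^2=|w|^2$. Thus $w\in\widetilde W$ and $\cL(w)=v$.
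\end{proof}

\section{Proof of Theorems \ref{thm: main} and \ref{thm: criterion}}\label{sec4}
It remains to compare $\widetilde W$ with $W_K$. Let $K'$ be the field generated over $K^+$ by the numbers $|w|$ with $w\in\widetilde W$.

\begin{lem}\label{lem: kummer}
If $w\in\widetilde W$ and $|w|\in K^+$, then $|w|\in\mu w$. Moreover,
\[
[\widetilde W:\mu(C_n\cap K^+)]=[K':K^+].
\]
This degree divides $2^r$, and it is $1$ if $[K^+:\Q]$ is odd.
\end{lem}
\begin{proof}
For $w\in\widetilde W$, the square of $|w|/w$ is $\overline w/w$, which lies in $\mu$ by Kronecker's theorem. So $|w|/w$ is a $4n$-th root of unity. If $|w|\in K^+$, then it lies in $\Q(\z_n)$ and hence in $\mu$. Therefore the homomorphism
\[
\widetilde W\to(K^+)^\times/(K^+)^{\times2},\qquad w\mapsto|w|^2
\]
has kernel $\mu(C_n\cap K^+)$. Its image has order $[K':K^+]$ by Kummer theory.

We have also seen that $K'$ is a real subfield of $\Q(\z_{4n})$. The group $(\Z/4n\Z)^\times/\{\pm1\}$ is isomorphic to the group of invertible classes congruent to $1$ modulo $4$, which is a product of $r$ cyclic groups. Its subquotient $\Gal(K'/K^+)$ is killed by $2$, and so has order dividing $2^r$.

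Suppose that $|G|$ is odd. Since $K'$ is abelian over $\Q$, every quadratic extension of $K^+$ in $K'$ has the form $K^+(\sqrt m)$ with $m\in\Q^\times$. Thus $|w|^2=mz^2$ with $m\in\Q^\times$ and $z\in K^+$. The totally positive unit $|w|^2$ has norm $1$, so $m^{|G|}$ is a square in $\Q$. Hence $m$ is a square and $|w|\in K^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
Let $u\in E_K$. By Proposition \ref{prop: descent}, we have $\cL(u)\in D_K^\#$ if and only if $\cL(u)=\cL(w)$ for some $w\in\widetilde W$. This means $u\in\mu w$, so the condition is equivalent to $u\in C_n$. This proves (1).

Choose $w_i\in\widetilde W$ with $\cL(w_i)=v_i$. The coefficient of $1$ in $\pi(\omega)v_i$ is $-\log|w_i|$, so $\eta_i=|w_i|$. The kernel of $w\mapsto|w|$ on $\widetilde W$ is $\mu$, again by Kronecker's theorem. Hence $(\eta_i)$ is a basis of the group $\{|w|:w\in\widetilde W\}$. Suppose that $K$ is real. By Lemma \ref{lem: kummer}, an element of this group which lies in $K$ belongs to $W_K$. Conversely, every $u\in W_K$ equals $\pm|u|$. If $[K:\Q]$ is odd, then $K'=K$, so all the $\eta_i$ lie in $K$.
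\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\operatorname{Reg}$ be the regulator of $K^+$. Using the basis $\sigma-1$ ($\sigma\neq1$) of $I(G)$, we see that $(I(G):\pi(\omega)\cL(E_{K^+}))=\operatorname{Reg}$. By the analytic class number formula, the determinant of $\pi(\omega)$ on $V$ is
\[
\prod_{\chi\neq1}L'(0,\chi)=h^+\operatorname{Reg},
\]
where $\chi$ runs over the characters of $G$. Since $[\cL(E_K):\cL(E_{K^+})]=Q$, it follows that
\begin{equation}\label{eq: cnf}
(\cL(E_K):I(G))=Qh^+.
\end{equation}
By duality, $(I(G):D_K^\#)=(R_0:D_K)^{-1}$.

By Proposition \ref{prop: descent}, we have $[D_K^\#:\cL(W_K)]=[\widetilde W:\mu W_K]$. By Lemma \ref{lem: kummer}, this index divides $[K':K^+]$, with equality if $K$ is real. The field $K'$ is generated over $K^+$ by the $\eta_i$. So the index is a number $2^\delta$ with all the stated properties. Finally, $W_K$ contains the roots of unity of $K$, and hence
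\[
[E_K:W_K]=(\cL(E_K):I(G))\,(I(G):D_K^\#)\,[D_K^\#:\cL(W_K)]=\frac{2^\delta Qh^+}{(R_0:D_K)}.\qedhere
\]
\end{proof}

\begin{rem}
Let $K=\Q(\z_{15})$, so that $Q=2$ and $\delta=0$. The group $G$ is cyclic of order $4$. Characters of orders $4$ and $2$ identify $R_0$ with a subring of index $2$ in $\mathcal M=\Z[i]\times\Z$. Definition \ref{def: D} gives $D_K=2\mathcal M+\Z(1+i,1)$, which has index $4$ in $\mathcal M$. Thus $[E_K:W_K]=h^+$, in agreement with Theorem \ref{thm: sinnott}.
\end{rem}

\section{Proof of Theorems \ref{thm: quadratic} and \ref{thm: cyclic}}\label{sec5}
First let $K$ be a real quadratic field with character $\chi$. Write its discriminant as a product $d=\prod_pp^*$ of prime discriminants, and let $O=\{p\in S:p^*<0\}$. Let $A$ be the R\'edei matrix over $\F_2$: its row sums are zero and $(-1)^{A_{p,q}}=\leg{q^*}{p}$ for $p\neq q$. Put
\[
N:=\{a\in\F_2^S:Aa=0\}\qquad\text{and}\qquad P:=\{a\in\F_2^S:a_p=0\text{ for all }p\in O\}.
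\]
The space $N$ contains $\one=(1,\dots,1)$. To a vector $a\neq0,\one$ we attach $d_1=\prod_{a_p=1}p^*$ and $d_2=d/d_1$. Then $a\in N$ if and only if $d_1d_2$ is of the second kind. Also, $a\in P$ if and only if $d_1$ is a sum of two squares.

\begin{lem}\label{lem: isotropic}
For $a,a'\in N$, we have $\sum_{p\in O}a_pa'_p=0$.
\end{lem}
\begin{proof}
We first show that $\sum_{p\in O}a_p=0$. For $a\in\{0,\one\}$ this holds because $d>0$. Otherwise, consider the Hilbert symbols of $(d_1,d_2)$. At a prime dividing $d$, one of $d_1,d_2$ is a local square. At any other prime, $\Q(\sqrt{d_1})$ is unramified and $d_2$ is a unit. So the symbol is trivial at all finite places, and hence at infinity. Since $d>0$, we get $d_1>0$, as required.

Consequently, adding $\one$ to $a$ or $a'$ does not change the sum in the lemma. We may thus assume that both vectors are supported on odd primes. For distinct odd $p$ and $q$, quadratic reciprocity says that $A_{p,q}+A_{q,p}=1$ exactly when $p,q\in O$. Therefore
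\[
0=a^{\mathsf T}(A+A^{\mathsf T})a'=\Bigl(\sum_{p\in O}a_p\Bigr)\Bigl(\sum_{q\in O}a'_q\Bigr)-\sum_{p\in O}a_pa'_p=\sum_{p\in O}a_pa'_p.\qedhere
\]
\end{proof}

We write the exterior algebra over $\F_2$ as $\F_2[x_p:p\in S]/(x_p^2)$. Let $\overline m_p=\sum_qA_{p,q}x_q$, and let $\overline B_k$ be the part of degree $k$ of $\Pi=\prod_{p\in O}(1+x_p)$.

\begin{lem}\label{lem: spinor}
There is $T\in\mathcal E$ with $\overline B_{|T|}\,\overline m_{T^c}\neq0$ if and only if $N\cap P=0$.
\end{lem}
\begin{proof}
For $a\in\F_2^S$, let $\partial_a=\sum_pa_p\,\partial/\partial x_p$ and $l_a=\sum_{p\in O}a_px_p$. If $0\neq a\in N\cap P$, then $\partial_a$ kills every $\overline m_p$ and every $\overline B_k$. But $\partial_a$ is injective in degree $r$, so all the products vanish.

Suppose that $N\cap P=0$. Let $a_1,\dots,a_f$ be a basis of $N$; note that $f\geq1$. The forms $l_{a_1},\dots,l_{a_f}$ are linearly independent. For $p\in O$ we have $\partial\Pi/\partial x_p=(1+x_p)\Pi$. So Lemma \ref{lem: isotropic} gives $\partial_a\Pi=l_a\Pi$ and $\partial_al_{a'}=0$ for $a,a'\in N$. Let $\Pi^+$ be the part of even degree of $\Pi$, which is a unit. Comparing the parts of odd degree, we get $\partial_a\Pi^+=l_a\Pi^+$. Hence
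\[
\partial_{a_1}\cdots\partial_{a_f}\Pi^+=l_{a_1}\cdots l_{a_f}\Pi^+\neq0 .
\]

Choose a basis of the space of linear forms consisting of $r-f$ of the $\overline m_p$ and of forms $z_1,\dots,z_f$ dual to $a_1,\dots,a_f$. In these coordinates $\partial_{a_i}=\partial/\partial z_i$. So $\Pi^+$ contains a monomial divisible by $z_1\cdots z_f$. Its degree $k$ is even and positive. The complementary monomial has the form $\overline m_{T^c}$ with $|T|=k$, and then $\overline B_k\,\overline m_{T^c}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: quadratic}]
We identify $V$ with $\R$ through $\chi$, so that $R_0=\Z$. We have
\[
\chi(e_p)=0,\qquad\chi(j_p)=\operatorname{sgn}(p^*),\qquad\chi(\phi_{p,q})=\leg{q^*}{p}\quad(p\neq q).
\]
Thus $\chi(M)/2$ is an integral matrix with zero row sums, and its reduction modulo $2$ is $A$. The three kinds of generators of $D_K$ behave as follows.
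\begin{enumerate}
\item The numbers $\chi(\alpha_\g)$ are divisible by $2^r$, and one of them is $(-2)^r$.
\item The number $\chi(\beta_p)/2^{r-1}$ is an integer. Modulo $2$, it is the $p$-th diagonal cofactor of $A$.
\item The number $\chi(\lambda_T/2)/2^{r-1}$ is an integer. By \eqref{eq: wedge}, it is odd if and only if $\overline B_{|T|}\,\overline m_{T^c}\neq0$.
\end{enumerate}
Hence $D_K$ is either $2^{r-1}\Z$ or $2^r\Z$.

If $\dim N\geq2$, then all cofactors of size $r-1$ vanish. If $N=\{0,\one\}$, then the adjugate of $A$ is nonzero and its columns are multiples of $\one$, so some diagonal cofactor is nonzero. Together with Lemma \ref{lem: spinor}, this shows that $D_K=2^{r-1}\Z$ if and only if $N=\{0,\one\}$ or $N\cap P=0$. If $\one\in P$, then $O$ is empty and $N\cap P=N$. So the condition is equivalent to $N\cap P\subseteq\{0,\one\}$. Therefore $D_K=2^\nu R_0$.

It follows that $D_K^\#=2^{-\nu}I(G)$. By \eqref{eq: cnf}, $\cL(\varepsilon)$ generates $h^{-1}I(G)$. So by Theorem \ref{thm: criterion}(1), we have $\varepsilon^m\in W_K$ if and only if $m/h\in2^{-\nu}\Z$.
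\end{proof}

\begin{rem}
For $d=145=5\cdot29$, we have $h=4$ and $\nu=2$. So $\varepsilon=12+\sqrt{145}$ is itself cyclotomic, whereas $C_K$ is generated by $-1$ and $\varepsilon^4$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm: cyclic}]
Let $R=\Z[G]$. We first show that $(R:\pi(Y))=\Phi$.

Let $G_p=\pi(\G_p)$ and $Z_p$ be the inertia and decomposition groups of $p$ in $G$, and let $f_p=[Z_p:G_p]$. Since $Z_p$ is cyclic of prime power order, the coset $\pi(F_p^{-1})G_p$ contains a generator $\sigma_p$ of $Z_p$. Then $\sigma_p^{f_p}$ generates $G_p$. Put $z_p=1-\sigma_p(1-\pi(e_p))$. It differs from $\pi(y_p)$ by an element of $I(G_p)R$, so
\[
\pi(Y)=\prod_p\bigl(z_pR+(1-\sigma_p^{f_p})R\bigr).
\]

For a character $\chi$ of $G$, we have $\chi(z_p)=1$ if $\chi$ is trivial on $G_p$, and $\chi(z_p)=1-\chi(\sigma_p)\neq0$ otherwise. Thus $z_p$ acts on $\Q[G]$ with determinant $(|Z_p|/f_p)^{g_p}=t_p^{\,g_p}$. Writing $\theta=1+\sigma_p+\dots+\sigma_p^{f_p-1}$, we also obtain
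\[
z_p^{-1}(1-\sigma_p^{f_p})=(1-\pi(e_p))\theta=\theta-s(Z_p)/t_p .
\]
So the $p$-th factor of $\pi(Y)$ is $z_p(R+R\,s(Z_p)/t_p)$. The groups $Z_p$ are totally ordered by inclusion, and $s(Z_p)s(Z_q)/t_p=f_p\,s(Z_q)$ if $Z_p\subseteq Z_q$. Hence
\[
\pi(Y)=\Bigl(\prod_pz_p\Bigr)\mathcal O,\qquad\mathcal O:=R+\sum_pR\,s(Z_p)/t_p .
\]
The groups $R\,s(Z_p)$ form a chain of saturated sublattices of $R$, of ranks $g_p$. Choose a basis of $R$ whose first $g_p$ members span $R\,s(Z_p)$ for every $p$. In this basis we read off
\[
[\mathcal O:R]=\prod_{i\geq1}\max\{t_p:g_p\geq i\}.
\]
This gives $(R:\pi(Y))=\Phi$.

The degree maps both $R$ and $\pi(Y)$ onto $\Z$, with kernels $I(G)$ and $\pi(Y_1)$. Hence $(I(G):\pi(Y_1))=\Phi$. Let $\sigma$ generate $G$. Then $\sigma-1$ acts on $V$ with determinant $\pm|G|$ and maps $R_0$ onto $I(G)$. So the lattice $D'=(\sigma-1)^{-1}\pi(Y_1)\subset V$ satisfies $(R_0:D')=\Phi$ and $[D':\pi(Y_1)]=|G|$.

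Since $|G|$ is odd, we have $\pi(j_p)=1$ for all $p$, and so $\pi(\lambda_T)=0$ for $T\in\mathcal E$. By Corollary \ref{cor: U0}, it follows that $\pi(Y_1)\subseteq D_K\subseteq D'$. Therefore
\begin{equation}\label{eq: c}
c:=[D':D_K]=\Bigl[(\sigma-1)^{-1}\pi(Y_1):\pi(Y_1)+\sum_p\Z\,\pi(\beta_p)\Bigr]
\end{equation}
divides $|G|$, and $(R_0:D_K)=c\,\Phi$. Theorem \ref{thm: main}, with $Q=1$ and $\delta=0$, gives the result.
\end{proof}

\end{document}
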